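# The generalised argument shift conjecture is false, but holds for nilpotent Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bloch–Iserles equation is Hamiltonian for a Lie–Poisson bracket and for the associated frozen argument bracket. Its Liouville integrability is an instance of a conjecture of Bolsinov and Zhang: on the dual of every Lie algebra there is a complete family of polynomials commuting for both brackets. We disprove this conjecture with an explicit Lie algebra of dimension 43. It carries a quadratic bi-Hamiltonian Euler equation that has no complete commuting family of polynomial, or even analytic, integrals for any bracket of the pencil. We also prove the conjecture for all nilpotent Lie algebras.

## 1. Introduction

Let $\mathfrak g$ be a finite-dimensional complex Lie algebra. For $z\in\mathfrak g^*$ put $A_z(\xi,\eta)=\langle z,[\xi,\eta]\rangle$. We also regard $A_z$ as a map $\mathfrak g\to\mathfrak g^*$. The *index* $\operatorname{ind}\mathfrak g$ is the minimal corank of $A_z$. A point is *regular* if it attains this minimum, and *singular* otherwise.

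Each $a\in\mathfrak g^*$ gives a pair of compatible Poisson brackets, the Lie–Poisson bracket and the frozen bracket:
$$\{f,g\}(z)=A_z(df,dg),\qquad \{f,g\}_a(z)=A_a(df,dg).$$
Functions commuting for both are *in bi-involution*. A commuting family is *complete* if it contains $b(\mathfrak g)=\frac12(\dim\mathfrak g+\operatorname{ind}\mathfrak g)$ independent functions. For regular $a$, the Taylor coefficients at $a$ of the local Casimir functions generate the *shift algebra* $\mathcal F_a$. It consists of polynomials in bi-involution [MF, BZu].

The Bloch–Iserles equation $\dot S=[N,S^2]$, with $S$ symmetric and $N$ skew, belongs to this setting [BI, BBIMR]. The Lie algebra is the space of symmetric matrices with bracket $PNQ-QNP$, and $a=I$. Up to sign, the vector field is
$$\{\tfrac12\operatorname{tr}S^2,\cdot\}=\{\tfrac13\operatorname{tr}S^3,\cdot\}_a .$$
For generic $N$, Li and Tomei [LT] proved that it is integrable by polynomials on the symplectic leaves of the frozen bracket. The following conjecture asserts that this always happens.

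**Generalised argument shift conjecture** (Bolsinov–Zhang [BZ]; see also [BMMT, §5.2]). *For every Lie algebra $\mathfrak g$ and every regular $a\in\mathfrak g^*$ there is a complete family of polynomials in bi-involution.*

### Previous results

- Mishchenko and Fomenko [MF] proved that $\mathcal F_a$ is complete for semisimple $\mathfrak g$. Bolsinov [Bo] showed that it is complete exactly when the singular set has codimension at least two.
- Sadetov [Sa] proved the original Mishchenko–Fomenko conjecture: a complete polynomial family always exists for the Lie–Poisson bracket alone.
- Izosimov [Iz] proved the conjecture when the generic stabilisers along the singular hypersurfaces are sums of $\mathfrak{aff}(1)$ and an abelian algebra. Kozlov [K1] showed that shifts of semi-invariants cannot go further.
- Vorushilov [Vo] verified it for the seven-dimensional nilpotent algebras in Gong's list. Lobzin [Lo] treated singular $a$ in small dimensions.
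- Near a generic point, complete families of local analytic functions in bi-involution always exist. This rests on work of Turiel; see [BZ] and Kozlov [K2].

### New results

**Theorem A.** *There is a Lie algebra $\mathfrak g$ of dimension $43$ and index $1$, defined over $\mathbb Q$, with the following properties for every regular $a\in\mathfrak g^*$.*

1. *There is no complete family in bi-involution consisting of polynomials, or of functions analytic near $0$.*
2. *There are a quadratic $F_2\in\mathcal F_a$ and a cubic $F_3\in\mathcal F_a$ with $\{F_2,\cdot\}=\{F_3,\cdot\}_a$. This vector field does not have $b(\mathfrak g)=22$ independent first integrals, analytic near $0$, that commute for some bracket $\alpha\{\,,\}+\beta\{\,,\}_a$ with $(\alpha,\beta)\ne(0,0)$.*
3. *There is a complete family of rational functions in bi-involution.*

So the conjecture fails over both $\mathbb C$ and $\mathbb R$. By (2), the shift algebra lies in no complete commutative polynomial algebra even for the Lie–Poisson bracket alone.

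**Theorem B.** *If $\mathfrak g$ is nilpotent, then for every $a\in\mathfrak g^*$, regular or not, there is a complete family of polynomials in bi-involution.*

As a by-product, we remove the simple-spectrum hypothesis from [LT] and [BBIMR].

**Theorem C.** *For every real skew-symmetric $N$, the Bloch–Iserles equation has a complete family of real polynomial integrals in bi-involution. They make it Liouville integrable on the generic symplectic leaves of both brackets.*

The proof of Theorem A has two parts. In §3 we construct a variety $Y$ whose cotangent bundle carries no integrable system of regular functions. In §§4–5 we construct a Lie algebra whose Euler equation separates into three flows on $T^*Y$, and we show that every polynomial integral is regular on the whole separated phase space. Sections 6 and 7 prove Theorems B and C.

## 2. A limit lemma

This is a form of Ziglin's lemma [Zi].

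**Lemma 1.** *Let $f_1,\dots,f_n\in\mathbb C[z][[\varepsilon]]$ satisfy $df_1\wedge\dots\wedge df_n\neq0$, with differentials taken in $z$. Then $\mathbb C[\varepsilon^{\pm1},f_1,\dots,f_n]\cap\mathbb C[z][[\varepsilon]]$ contains $n$ elements whose values at $\varepsilon=0$ are algebraically independent. The same holds over $\mathbb R$.*

*Proof.* If the $f_i|_{\varepsilon=0}$ are dependent, choose a relation $Q$ of minimal degree. Some $\partial_jQ$ does not vanish on them. Replacing $f_j$ by $Q(f_1,\dots,f_n)/\varepsilon$ lowers the $\varepsilon$-adic order of $df_1\wedge\dots\wedge df_n$ by one. This order is nonnegative, so the process stops. ∎

We call the resulting polynomials a *limit family*. If the $f_i$ commute for a bracket depending polynomially on $\varepsilon$, a limit family commutes for the value of that bracket at $\varepsilon=0$. If all coefficients of the $f_i$ lie in a subalgebra of $\mathbb C[z]$, so does a limit family.

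## 3. A cotangent bundle without integrable systems

Vectors are columns, and $\cdot$ and $\times$ are the complex bilinear dot and cross products. For $\ell\in\mathbb C^3$ put
$$C^\pm(\ell)=\begin{pmatrix}\ell_1&\ell_2\\ \ell_2&\pm\ell_3\end{pmatrix},\qquad C(\ell)=\begin{pmatrix}C^+(\ell)&0\\0&C^-(\ell)\end{pmatrix}.$$
Let $W=\operatorname{Mat}_{3\times4}(\mathbb C)$, with the pairing $\langle w,w'\rangle=\operatorname{tr}(w^Tw')$. Define a linear map $\Sigma:W\to W$ by
$$q^T\,\Sigma(es^T)=s^TC(q\times e)\qquad(q,e\in\mathbb C^3,\ s\in\mathbb C^4).\tag{1}$$
Since $C(\ell)$ is symmetric, $\Sigma$ is skew-symmetric. On the first two columns (upper signs) and the last two columns (lower signs) it acts by
$$\begin{pmatrix}\alpha_1&\beta_1\\ \alpha_2&\beta_2\\ \alpha_3&\beta_3\end{pmatrix}\mapsto\begin{pmatrix}-\beta_3&\pm\beta_2-\alpha_3\\ \alpha_3&\mp\beta_1\\ \beta_1-\alpha_2&\alpha_1\end{pmatrix}.$$
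Hence $\Sigma$ is invertible.

Let $Y$ be the quotient of $\{(u,w)\in(\mathbb C^3\setminus0)\times W:\ u^Tw=0\}$ by
$$(u,w)\sim\bigl(cu,\ w+\Sigma(us^T)\bigr),\qquad c\in\mathbb C^*,\ s\in\mathbb C^4 .$$
It is the total space of a vector bundle of rank $8-4=4$ on $\mathbb P^2$. Bundles built in this way from nets of quadrics go back to Barth [Ba].

**Proposition 2.** *Let $Z'$ be a smooth irreducible symplectic variety, and let $2n=\dim(T^*Y\times Z')$. Any $n$ Poisson-commuting regular functions on $T^*Y\times Z'$ are algebraically dependent.*

We will find a divisor of positive degree swept out by projective lines. It is a total dual variety of minimal rational tangents, and Step 3 adapts an argument of Höring, Liu and Shao [HLS] for non-bigness of tangent bundles.

*Proof.* **Step 1: a discriminant.** Write a covector on $Y$ as
$$\eta\cdot du+\langle\Sigma^{-1}w',dw\rangle .\tag{2}$$
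It must annihilate the directions along which we took the quotient, which means $u\cdot\eta=0$ and $u^Tw'=0$. So the $12$-dimensional variety $Z=T^*Y$ is the quotient of
$$\widehat Z=\{(u,\eta,w,w'):\ u\ne0,\ u\cdot\eta=0,\ u^Tw=u^Tw'=0\}$$
by the moves
$$\begin{aligned}
&\text{(M1)}&(u,\eta)&\mapsto(cu,\ c^{-1}\eta),\\
&\text{(M2)}&(w,\eta)&\mapsto(w+\Sigma(us^T),\ \eta+w's),\\
&\text{(M3)}&(w',\eta)&\mapsto(w'+\Sigma(ur^T),\ \eta+wr),
\end{aligned}$$
where $r,s\in\mathbb C^4$. The first two are cotangent lifts of the identifications defining $Y$. The third adds $d(u^Twr)$ to (2).

To a point of $\widehat Z$ attach
$$P(q)=\det\begin{pmatrix}C(q\times u)&w^Tq\\ q^Tw'&q\cdot\eta\end{pmatrix}.\tag{3}$$
The matrix is linear in $q$ and vanishes at $q=u$. So $P$ is a binary quintic on $\mathbb C^3/\mathbb Cu$. By (1), the moves (M2) and (M3) are column and row operations, and they preserve $P$. The move (M1) multiplies $P$ by $c^3$.

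Let $\Delta$ be the discriminant of $P$ in a basis $q_1,q_2$ with $\det(q_1,q_2,u)=1$. The discriminant of a binary quintic has degree $8$ in the coefficients and weight $20$ under a change of basis. Thus (M1) multiplies $\Delta$ by $c^{24-20}=c^4$. In other words, $\Delta$ is a section of the pullback to $Z$ of $\mathcal O_{\mathbb P^2}(4)$.

**Step 2: the zero set of $\Delta$.** For $\ell\in\mathbb C^3\setminus0$ and $\alpha,\alpha'\in\mathbb C^4$, the points
$$(u,\ 0,\ \ell\alpha^T,\ \ell\alpha'^T),\qquad u\cdot\ell=0,\tag{4}$$
form a projective line in $Z$, which maps isomorphically onto a line in $\mathbb P^2$. Let $\mathcal C$ be the closure of the union of these lines. It is irreducible, of dimension at most $3+8=11$. We claim that
$$\{\Delta=0\}=\mathcal C.$$

At a point (4), $P$ is divisible by $(q\cdot\ell)^2$. Hence $\Delta$ vanishes on $\mathcal C$.

Conversely, suppose that $P$ has a multiple zero $q_0$, and that $C(\ell)$ is invertible for $\ell=q_0\times u$. Using (M2) and (M3), arrange that $q_0^Tw=q_0^Tw'=0$. Then $w=\ell\alpha^T$ and $w'=\ell\alpha'^T$, so
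$$P(q)\equiv(q\cdot\eta)\det C(q\times u)\pmod{(q\cdot\ell)^2}.$$
The linear form $q\cdot\eta$ therefore has a double zero. Thus $\eta=0$, and the point has the form (4).

It remains to bound the set $\mathcal E\subset\widehat Z$ on which $P$ vanishes to order at least two at a zero of $\kappa_+\kappa_-$, where $\kappa_\pm(q)=\det C^\pm(q\times u)$. This includes the points with $P\equiv0$. Expanding (3) gives
$$P=(q\cdot\eta)\,\kappa_+\kappa_--\kappa_-R_+-\kappa_+R_-,\qquad R_\pm=q^Tw'_\pm\,\operatorname{adj}C^\pm(q\times u)\,w_\pm^Tq,$$
where $w_\pm,w'_\pm$ are the $3\times2$ blocks of $w,w'$. For fixed $u$, the entries in the last row and column of (3) are arbitrary linear forms on $\mathbb C^3/\mathbb Cu$. The zeros of $\kappa_\pm$ correspond to the intersections of the line $u^\perp$ with the two distinct smooth conics $\ell_1\ell_3=\pm\ell_2^2$.

- For $[u]$ outside a curve, $\kappa_+\kappa_-$ has four simple zeros. At such a zero $q_0$, the equation $P(q_0)=0$ is a nontrivial condition on $(w,w')$. The vanishing of the derivative then determines $q_0\cdot\eta$. So $\mathcal E$ has codimension at least two in the fibre over $u$.
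- Let $u^\perp$ be any line that is not a common tangent of the conics. At each zero $q_0$ of $\kappa_+\kappa_-$, one factor, say $\kappa_-$, vanishes to order at most one. Since $\operatorname{adj}C^+(\ell)\neq0$ for $\ell\neq0$, we can choose a point with $\eta=0$, $R_-=0$ and $R_+(q_0)\neq0$. Then $q_0$ is not a multiple zero of $P$. So $\mathcal E$ has codimension at least one in the fibre over $u$.
- There are only finitely many common tangents.

Hence $\operatorname{codim}\mathcal E\ge2$. Since $\dim\mathcal C\le 11$, it follows that $\Delta\not\equiv0$. Its zero set has pure codimension one, so the general point of each component lies in $\mathcal C$. This proves the claim. In particular, $\operatorname{div}\Delta=e\,\mathcal C$ for some $e\geq1$.

**Step 3: no nonzero regular function vanishes on $\mathcal D=\mathcal C\times Z'$.** Suppose that $f\neq0$ vanishes on $\mathcal D$ to order $m\ge1$. Then $f^e/\Delta^m$ is a regular section of the pullback of $\mathcal O(-4m)$ that does not vanish identically on $\mathcal D$. But this bundle has negative degree on the lines (4), so the section vanishes on all of them. They sweep out a dense subset of $\mathcal D$, a contradiction.

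**Step 4: conclusion.** Pull back the Liouville form (2) to the parameter space of the family (4). The result is $\langle\Sigma^{-1}(\ell\alpha'^T),d(\ell\alpha^T)\rangle$, which does not involve $u$. So at a general point of $\mathcal D$, the tangent vector $\nu$ of a line (4) spans the symplectic orthogonal of the hyperplane $T\mathcal D$.

Let $f_1,\dots,f_n$ be commuting regular functions. They are constant on projective lines, so $df_i(\nu)=0$. Thus $\nu$ and the $n$ Hamiltonian vectors of the $f_i$ span an isotropic subspace, which has dimension at most $n$. Some nontrivial combination of these Hamiltonian vectors is therefore a multiple of $\nu$. The same combination of the $df_i$ vanishes on $T\mathcal D$.

Hence the restrictions $f_i|_{\mathcal D}$ satisfy a nonzero polynomial relation $Q$. By Step 3, $Q(f_1,\dots,f_n)=0$ everywhere. ∎

## 4. The Lie algebra

### 4.1. Definition

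For $M\in\operatorname{Mat}_3(\mathbb C)$ define $\Phi_M:W\to W$ by
$$q^T\,\Phi_M(es^T)=s^TC\bigl(M^T(q\times e)\bigr).$$
It is linear in $M$, and $\Phi_I=\Sigma$. Put $D_t=\operatorname{diag}(t^2,1,t^{-2})$ and $K_t=\operatorname{diag}(t,t^{-1},t,t^{-1})$.

We have $M^T(Mq\times e)=q\times\operatorname{adj}(M)e$ and $C(D_t\ell)=K_tC(\ell)K_t$. For $v\in W$ and $g\in GL_3$ these identities give
$$g^{-T}\Phi_M(v)=\Phi_{gM}(gv/\det g),\qquad \Phi_M(v)K_t=\Phi_{MD_t}(vK_t^{-1}),\tag{5}$$
$$M^T\Phi_M(v)=\Sigma(\operatorname{adj}(M)v).\tag{6}$$

On the $21$-dimensional space $X=\operatorname{Mat}_3\times W$, with points $x=(M,y)$, consider the linear maps
$$(M,y)\mapsto(gM,\ g^{-T}y),\qquad (M,y)\mapsto(M,\ y+\Phi_M(v)),\qquad (M,y)\mapsto(MD_t,\ yK_t).$$
By (5), the first two families generate a group $H_0=GL_3\ltimes W$, and all three define an action of $H=\mathbb C^*\ltimes H_0$. Write $\mathfrak h=\mathbb C\delta\oplus\mathfrak h_0$ for its Lie algebra, where $\delta$ generates $\mathbb C^*$. Our Lie algebra is
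$$\mathfrak g=\mathfrak h\ltimes X^*,\qquad\dim\mathfrak g=22+21=43,$$
with $X^*$ an abelian ideal. We write points of $\mathfrak g^*$ as $z=(x,\xi)\in X\times\mathfrak h^*$.

### 4.2. Regular points and the shift algebra

Since $\Sigma$ is invertible, $H_0$ acts simply transitively on $\{\det M\ne0\}$. For such $x$, the form $A_z$ pairs $\mathfrak h_0$ perfectly with the isotropic subspace $X^*$. So $A_z$ has rank $42$, and $\operatorname{ind}\mathfrak g=1$.

If $\operatorname{rk}M=2$, then (6) gives $\operatorname{rk}\Phi_M\le8$, so $\dim\mathfrak hx\le18$. The annihilator of $\mathfrak hx$ in $X^*$ lies in $\ker A_z$, so $z$ is singular. By continuity, $z$ is regular exactly when $\det M\neq0$.

For $\det M\neq0$, let $\tau(x)$ be the unique element of $\delta+\mathfrak h_0$ with $\tau(x)x=0$. The map $\tau$ is $H$-equivariant and homogeneous of degree zero. The group $X^*$ changes $\xi$ only by functionals $h\mapsto\varphi(hx)$ with $\varphi\in X^*$. Hence
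$$F(x,\xi)=\langle\xi,\tau(x)\rangle$$
is a rational Casimir function.

Put $x_0=(I,0)$. Using $H_0$ and then $X^*$, we can conjugate any regular $a$ to a point $(x_0,\xi_0)$ with $\xi_0|_{\mathfrak h_0}=0$. Such a $\xi_0$ vanishes on $[\mathfrak g,\mathfrak g]$, and translation by it changes $F$ by a constant. It therefore affects neither the frozen bracket nor $\mathcal F_a$. So from now on $a=(x_0,0)$.

Expand
$$F(z-\lambda a)=\langle\xi,\tau(x_0-x/\lambda)\rangle=F_1+F_2\lambda^{-1}+F_3\lambda^{-2}+\cdots .$$
Here $F_k\in\mathcal F_a$ is a homogeneous polynomial of degree $k$. The left side is a Casimir of $\{\,,\}-\lambda\{\,,\}_a$, so
$$\{F_1,\cdot\}_a=0,\qquad\{F_k,\cdot\}=\{F_{k+1},\cdot\}_a .\tag{7}$$

Define $p\in X^*$ by $p(hx_0)=\xi(h)$ for $h\in\mathfrak h_0$. The linear coordinates $(F_1,x,p)$ identify $\mathfrak g^*$ with $\mathbb C\times T^*X$, and they identify $\{\,,\}_a$ with the canonical bracket of $T^*X$. Since $\tau(x-\lambda x_0)-\tau(x_0)\in\mathfrak h_0$, we get
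$$F(z-\lambda a)=F_1+p(V_\lambda(x)),\qquad V_\lambda(x)=\tau(x-\lambda x_0)\,x_0 .\tag{8}$$

### 4.3. Separation of variables

For $\operatorname{rk}M=2$ define
$$\rho(M,y)=[u,\ M^Ty]\in Y,\qquad \ker M=\mathbb Cu .$$
The image of $\operatorname{adj}M$ is $\mathbb Cu$, so (6) shows that $\rho$ is $H_0$-invariant. It is equivariant for the action
$$t\cdot[u,w]=[D_t^{-1}u,\ D_twK_t]$$
of $\mathbb C^*$ on $Y$. This action is well defined because (5) and (6) give $D_t\Sigma(v)K_t=\Sigma(D_t^{-1}vK_t^{-1})$.

Let $\Lambda\subset\mathbb C^3$ be the set of triples of distinct numbers, and put
$$B=\Lambda\times Y^3 .$$
Let $\Theta\subset B$ be the irreducible divisor $\det(u_1,u_2,u_3)=0$. Let $\widetilde X$ consist of the pairs $(x,(\lambda_j))\in X\times\Lambda$ such that $\lambda_1,\lambda_2,\lambda_3$ are the eigenvalues of $M$. The projection $\widetilde X\to X$ is étale. Put $x_j=x-\lambda_jx_0$ for $j=1,2,3$.

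**Lemma 3.** *The map $(x,(\lambda_j))\mapsto((\lambda_j),\rho(x_1),\rho(x_2),\rho(x_3))$ is an isomorphism $\widetilde X\to B\setminus\Theta$. It takes $V_\lambda$ to*
$$\sum_{j=1}^3\frac{\delta_j}{\lambda-\lambda_j},$$
*where $\delta_j$ generates the action of $\mathbb C^*$ on the $j$-th copy of $Y$.*

*Proof.* The eigenvalues and eigenlines determine $M$. Fix them, and let $\rho_j$ be the linear map $y\mapsto\rho(x_j)$ from $W$ to the fibre of $Y$ over $[u_j]$. It is onto, because $(M-\lambda_j)^T$ has image $u_j^\perp$.

The map $\rho_j$ kills the image of $\Phi_{M-\lambda_j}=\Phi_M-\lambda_j\Sigma$. That is, $\rho_j\circ\Phi_M\Sigma^{-1}=\lambda_j\rho_j$. Since the $\lambda_j$ are distinct, $(\rho_1,\rho_2,\rho_3)$ is onto. Its source and target both have dimension $12$, so it is bijective. Our map is thus a bijective morphism of smooth complex varieties, hence an isomorphism.

Next, put $\tau=\tau(x-\lambda x_0)$. Since $\tau$ kills $x-\lambda x_0$,
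$$\tau\, x_j=(\lambda-\lambda_j)V_\lambda(x).$$
So the vector $V_\lambda(x)$ is tangent at $x_j$ to the $H$-invariant hypersurface $\det M=0$. Because $\lambda_j$ is a simple eigenvalue, this gives $d\lambda_j(V_\lambda)=0$. Consequently $dx_j(V_\lambda)=\tau x_j/(\lambda-\lambda_j)$. Now apply $d\rho$ and use $\tau\in\delta+\mathfrak h_0$. ∎

Let $J_j$ be the fibrewise linear function on $T^*B$ defined by $\delta_j$. By (8) and Lemma 3,
$$F_{k+2}=\sum_{j}\lambda_j^{k}J_j\qquad(k\ge0).\tag{9}$$

## 5. Proof of Theorem A

By Lemma 3, a polynomial on $\mathfrak g^*$ pulls back to a regular function on $\mathbb C\times T^*(B\setminus\Theta)$, and the frozen bracket pulls back to the canonical one. Let $\mathcal R$ be the algebra of polynomials whose pullbacks are regular on all of $\mathbb C\times T^*B$.

**Lemma 4.** *Every polynomial first integral of $\{F_3,\cdot\}_a$ lies in $\mathcal R$.*

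*Proof.* By (9), this Hamiltonian field is, up to sign, the cotangent lift $\widehat V$ of $V=\sum\lambda_j\delta_j$. The field $V$ is regular on all of $B$.

Suppose that an integral has a pole over $\Theta$. Write it locally as $g/\theta^m$, where $\theta=\det(u_1,u_2,u_3)$, $m\geq1$, and $g$ does not vanish identically on $\theta=0$. Then $mg\,V\theta=\theta\,\widehat Vg$. Hence $V\theta$ vanishes on the irreducible divisor $\Theta$.

But at a point with $u_1=u_2=u$ we have
$$V\theta=(\lambda_1-\lambda_2)\det\bigl(\operatorname{diag}(-2,0,2)u,\ u,\ u_3\bigr),$$
which is nonzero for general $u$ and $u_3$. ∎

**Proof of (2).** Suppose that there are $22$ independent commuting integrals $f_i$.

*Reduction to polynomials.* The vector field is homogeneous, so the homogeneous components of each $f_i$ are integrals. The series $f_i(\varepsilon z)$ commute for $\varepsilon\alpha\{\,,\}+\beta\{\,,\}_a$. Lemma 1 gives $22$ independent polynomial integrals. They commute for $\{\,,\}_a$ if $\beta\neq0$, and for $\{\,,\}$ if $\beta=0$. Rename them $f_i$. By Lemma 4 they lie in $\mathcal R$.

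*Reduction to the frozen bracket.* The translation $z\mapsto z+\mu a$ corresponds to the cotangent lift of the automorphism $\lambda_j\mapsto\lambda_j+\mu$ of $B$. It therefore preserves $\mathcal R$. If the $f_i$ commute for $\{\,,\}$, then the polynomials
$$\varepsilon^{\deg f_i}f_i(z+a/\varepsilon)\in\mathcal R[\varepsilon]$$
commute for $\{\,,\}_a+\varepsilon\{\,,\}$, and we pass to a limit family. So in either case $\mathcal R$ contains $22$ independent elements commuting for $\{\,,\}_a$.

*Contradiction.* On a general hyperplane $F_1=\text{const}$, some $21$ of these elements remain independent. They give $21$ independent commuting regular functions on the $42$-dimensional variety
$$T^*B=T^*Y\times T^*(\Lambda\times Y^2).$$
This contradicts Proposition 2.

**Proof of (1).** Suppose that $f_1,\dots,f_{22}$ are independent and in bi-involution. At a general point $z$, their differentials span a $22$-dimensional subspace that is isotropic for every form $A_{z-\lambda a}$. For large $\lambda$ this form has corank one, so the subspace is maximal isotropic. It therefore contains the kernel vector $dF(z-\lambda a)$, and hence every $dF_k(z)$. Thus $\{F_3,f_i\}_a=0$ for all $i$, contradicting (2).

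**Proof of (3).** By Lemma 3, $X$ is birational to the quotient of $B$ by the permutation group $S_3$. The rational functions on $B$ invariant under $(\mathbb C^*)^3$ and $S_3$ form a subfield of $\mathbb C(X)$ of transcendence degree $18$. Its elements are in bi-involution because $X^*$ is abelian.

By (9) they commute with all $F_k$ for the frozen bracket, and then by (7) for the Lie–Poisson bracket. By (9) and the Vandermonde determinant, $F_1,\dots,F_4$ are algebraically independent over $\mathbb C(X)$. This gives $18+4=22$ independent rational functions in bi-involution. ∎

## 6. Nilpotent Lie algebras

We evaluate a polarisation along the line $z+\lambda a$ and take invariants of the current algebra $\mathfrak g[\lambda]$. A superscript $\circ$ denotes the annihilator.

### 6.1. Linear algebra

Let $\mathbb K=\mathbb C((\lambda^{-1}))$. Fix $z\in\mathfrak g^*$ and a regular $a$, and put $A=A_z+\lambda A_a$. Over $\mathbb K$, this form has the same rank as $A_a$.

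**Lemma 5.** *Let $\mathfrak P\subset\mathfrak g\otimes\mathbb K$ be a maximal isotropic subspace for $A$, defined over $\mathbb C(\lambda)$. Put*
$$T=\mathfrak g^*\cap\bigl(A\,\mathfrak g[\lambda]+\mathfrak P^\circ\bigr).$$
*Then $T^\circ\subset\mathfrak g$ has dimension $b(\mathfrak g)$ and is isotropic for both $A_z$ and $A_a$.*

*Proof.* Write $\xi\in\mathfrak g\otimes\mathbb K$ as $\xi_++\xi_-$, with $\xi_+$ polynomial and $\xi_-=\xi_1\lambda^{-1}+\xi_2\lambda^{-2}+\cdots$. Put
$$\mathcal L=\{\xi\in\mathfrak P:\ A\xi\in\mathfrak g^*[\lambda]\},\qquad L=\{\xi_1:\ \xi\in\mathcal L\}.$$

*(a) $L$ is isotropic for both forms.* For $\xi\in\mathcal L$, the series $A\xi_-$ is a polynomial. Hence $A\xi_-=A_a\xi_1$, and in particular $A_z\xi_1=-A_a\xi_2$.

Let $\xi,\eta\in\mathcal L$. In the identity $A(\xi,\eta)=0$, every term involving $\xi_+$ or $\eta_+$ is a polynomial. The remaining term is $A(\xi_-,\eta_-)=A_a(\xi_1,\eta_-)$. It contains only negative powers of $\lambda$, so it vanishes. Thus $A_a(\xi_1,\eta_1)=0$ and $A_z(\xi_1,\eta_1)=-A_a(\xi_1,\eta_2)=0$.

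*(b) $T\subset A_aL$.* By maximality, $\mathfrak P^\circ=A\mathfrak P$ and $\ker A\subset\mathfrak P$. So any $v\in T$ equals $A(\zeta+\xi)$ with $\zeta\in\mathfrak g[\lambda]$ and $\xi\in\mathfrak P$.

The matrix $\lambda^{-1}A$ keeps its rank modulo $\lambda^{-1}$, so its image in $\mathfrak g^*[[\lambda^{-1}]]$ is saturated. Hence also $v=A\theta$ with $\theta\in\lambda^{-1}\mathfrak g[[\lambda^{-1}]]$. Then $\theta-\zeta\in\mathcal L$, and $v=A_a\theta_1\in A_aL$.

*(c) $T^\circ\subset L$.* Put $\mathcal N=\mathfrak P^\circ\cap\mathfrak g^*[\lambda]$ and $\mathcal M=A\mathfrak g[\lambda]+\mathcal N$, so that $T=\mathfrak g^*\cap\mathcal M$. An element of $T^\circ$ extends to a linear functional on $\mathfrak g^*[\lambda]$ that vanishes on $\mathcal M$. This functional is the coefficient of $\lambda^{-1}$ in $\langle\,\cdot\,,\theta\rangle$ for some $\theta\in\lambda^{-1}\mathfrak g[[\lambda^{-1}]]$, and the given element is $\theta_1$.

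Since $\mathcal M$ is a $\mathbb C[\lambda]$-module, $\langle\mathcal M,\theta\rangle\subset\mathbb C[\lambda]$. In particular $A\theta$ is a polynomial. The module $\mathcal N$ is saturated, hence a direct summand of $\mathfrak g^*[\lambda]$. So some $\zeta\in\mathfrak g[\lambda]$ agrees with $\theta$ on $\mathcal N$. Since $\mathcal N$ spans $\mathfrak P^\circ$, we get $\theta-\zeta\in\mathcal L$, and so $\theta_1\in L$.

Together, (a)–(c) give $(A_aL)^\circ\subset T^\circ\subset L\subset(A_aL)^\circ$. So $T^\circ=L$ is maximal isotropic for $A_a$, and its dimension is $b(\mathfrak g)$. ∎

### 6.2. Proof of Theorem B

We use two standard facts.

**(U)** Let a unipotent group act on an irreducible affine variety. On an invariant dense open set, the common kernel of the differentials of the regular invariants is the tangent space to the orbit. This follows from Rosenlicht's theorem, because every rational invariant is a quotient of regular invariants [PV, §§2–3].

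**(V)** If $\omega$ is a skew form on a vector space with a complete flag $(V_i)$, then $\sum_i\ker(\omega|_{V_i})$ is maximal isotropic (Vergne; see [Di, §1.12]).

Let $\mathfrak g$ be nilpotent, with a complete flag of ideals $(\mathfrak g_i)$. Let $E\subset S(\mathfrak g)$ be the span of the elements of the invariant algebras $S(\mathfrak g_i)^{\mathfrak g_i}$ up to a sufficiently large degree. Because the $\mathfrak g_i$ are ideals, $E$ is a finite-dimensional $\mathfrak g$-module. By (U) and (V), for $z$ in a dense open set $\Omega$ of regular points, the space $\{df(z):f\in E\}$ is maximal isotropic for $A_z$.

Assume first that $a$ is regular. Let $\operatorname{ev}:\mathfrak g^*\to E^*$ be the equivariant evaluation map, and define
$$\phi:\mathfrak g^*\to E^*[\lambda],\qquad\phi(z)=\operatorname{ev}(z+\lambda a).$$

Let $\mathfrak u_m\subset\mathfrak g[\lambda]$ be the Lie subalgebra generated by the elements of degree at most $m$. It is finite-dimensional because $\mathfrak g$ is nilpotent. Every product of $\dim E$ of its elements acts as zero on $E^*[\lambda]$. So $\phi(\mathfrak g^*)$ generates a finite-dimensional module for the unipotent group $U_m=\exp\mathfrak u_m$. In this module, let $\mathcal Y_m$ be the closure of $U_m\phi(\mathfrak g^*)$, an irreducible affine variety. Define
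$$\mathcal G_m=\phi^*\bigl(\mathbb C[\mathcal Y_m]^{U_m}\bigr)\subset S(\mathfrak g).$$

The open set given by (U) is invariant, so it meets $\phi(\mathfrak g^*)$. Its preimage $\Omega_m$ is therefore dense and open in $\mathfrak g^*$. For $z\in\Omega_m$, the common kernel of the differentials of $\mathcal G_m$ is
$$T_m(z)=\{v\in\mathfrak g^*:\ d\phi_z(v)\in\mathfrak u_m\phi(z)\}.$$

Let $z\in\Omega\cap\bigcap_m\Omega_m$. The $\mathbb K$-span $\mathfrak P$ of the vectors $df(z+\lambda a)$, $f\in E$, is maximal isotropic for $A$. The kernel of $d\operatorname{ev}$ at $z+\lambda a$ is $\mathfrak P^\circ$. By equivariance,
$$T_m(z)=\mathfrak g^*\cap(A\mathfrak u_m+\mathfrak P^\circ).$$
These subspaces increase with $m$. For large $m$, depending on $z$, they equal the space $T$ of Lemma 5.

Countably many proper closed subvarieties cannot cover $\mathfrak g^*$. So a single $m$ works for a Zariski dense set of points $z$. At these points, Lemma 5 shows that the differentials of $\mathcal G_m$ span a subspace of dimension $b(\mathfrak g)$, isotropic for $A_z$ and $A_a$. Hence $\mathcal G_m$ is complete and in bi-involution.

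Now let $a$ be arbitrary, and choose a regular $a'$. The argument above works over every uncountable algebraically closed field of characteristic zero. Apply it over the field of Puiseux series in $t$, to the regular element $a+ta'$. Substituting $t=\varepsilon^k$ for a suitable $k$ and clearing denominators gives $b(\mathfrak g)$ independent elements of $\mathbb C[z][[\varepsilon]]$. They commute for $\{\,,\}$ and $\{\,,\}_{a+\varepsilon^ka'}$. A limit family is complete and in bi-involution for $a$. ∎

## 7. Proof of Theorem C

Let $N=\operatorname{diag}(N_0,0)$, where $N_0$ is invertible of size $2p$ and the kernel has dimension $m$. We may assume $p\geq1$. Let $\mathfrak g$ be the Bloch–Iserles algebra and $a=I$, so that $A_S(P)=SPN-NPS$.

**The singular set.** Work over $\mathbb C$, and write
$$S=\begin{pmatrix}S_0&R\\R^T&S_1\end{pmatrix},\qquad P=\begin{pmatrix}U&Q\\Q^T&P_1\end{pmatrix}.$$
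As in [BBIMR], the equation $A_S(P)=0$ reads
$$UR+QS_1=0,\qquad S_0UN_0-N_0US_0+RQ^TN_0-N_0QR^T=0 .$$

If $S_1$ is invertible, this reduces to the stabiliser equation of $S_0-RS_1^{-1}R^T$ in $\mathfrak{sp}_{2p}$. So $\operatorname{ind}\mathfrak g=p+m(m+1)/2$, and the singular set has codimension three in $\{\det S_1\ne0\}$.

If $m\geq1$, take $S_1=\operatorname{diag}(0,1,\dots,1)$ and $R=(v,0,\dots,0)$. The equations become the stabiliser equations for $\mathfrak{sp}_{2p}\ltimes\mathbb C^{2p}$. By Raïs's formula [Ra], the index of this algebra equals that of the stabiliser of a nonzero vector in $\mathfrak{sp}_{2p}$. That stabiliser is the Bloch–Iserles algebra with parameters $(p-1,1)$, whose index is $p$. Thus the irreducible hypersurface $\det S_1=0$ contains regular points.

So the singular set has codimension at least two. By [Bo, BZu], $\mathcal F_a$ is complete whenever $a$ is regular, over any ground field of characteristic zero. Since $(S-\lambda I)^{-1}\in\ker A_{S-\lambda I}$, the argument for Theorem A(1) shows that its elements commute with all $\operatorname{tr}S^k$. They are therefore first integrals.

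**Repeated eigenvalues.** The algebra $\mathfrak g_a=\ker A_a$ consists of the symmetric matrices commuting with $N$. It is the sum of an abelian algebra of dimension $m(m+1)/2$ and of algebras $\mathfrak u(m_i)$, where the $m_i$ are the multiplicities of the pairs of nonzero eigenvalues of $N$. Hence $\operatorname{ind}\mathfrak g_a=\operatorname{ind}\mathfrak g$, and $a$ is regular when all $m_i=1$.

Deform $N_0$ linearly in $\varepsilon$ so that its eigenvalues become simple. This does not change $b(\mathfrak g)$. Apply Lemma 1 to a complete family in the shift algebra over $\mathbb R(\varepsilon)$, after clearing denominators. We obtain $b(\mathfrak g)$ independent real polynomial integrals in bi-involution for $N$.

**The frozen leaves.** At a general $S$, the span of their differentials meets $\mathfrak g_a$ in a subspace isotropic for $A_S$. That subspace has dimension at most $b(\mathfrak g_a)$. The image of the span in $\mathfrak g/\mathfrak g_a$ therefore has dimension at least
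$$b(\mathfrak g)-b(\mathfrak g_a)=\tfrac12\dim(\mathfrak g/\mathfrak g_a).$$
This is completeness on the leaf of the frozen bracket through $S$. ∎

We have not tried to minimise the dimension in Theorem A. Whether the conjecture holds for all solvable Lie algebras is not decided here.
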